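\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ksp}{\mathrm{ksp}}
\newcommand{\kot}{\widetilde{\mathrm{ko}}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MSpinh}{\mathrm{MSpin}^h}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hk}{H^*_{\ko}}
\newcommand{\wk}{\wedge_{\ko}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A Short Proof of the Splitting of the Spin$^h$ Bordism Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills, and independently Buchanan and McKean, split the spin$^h$ bordism spectrum at the prime $2$. We deduce this splitting, and the corresponding decomposition of $A(1)$-modules, directly from the Anderson--Brown--Peterson splitting of $\MSpin$. The splitting maps are products of two $K$-theory classes associated with $BSO_3$, and they are checked on a single family of monomials. No Adams spectral sequence is used, and no module is decomposed by hand.
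\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Replacing the unit complex numbers by the unit quaternions in the definition of $\Spin^c(n)$ gives the group $\Spin^h(n)=\Spin(n)\times_{\Z_2}\Sp(1)$, where $\Z_2=\Z/2\Z$. The associated Thom spectrum $\MSpinh$ represents spin$^h$ bordism and is a module over $\MSpin$. For its role in index theory and in physics, see Hu \cite{Hu}, Freed and Hopkins \cite{FH}, and Lawson's survey \cite{Lawson}.

We know of two determinations of the $2$-local homotopy type of $\MSpinh$. Mills \cite{Mills} starts from the equivalence $\MSpinh\simeq\MSpin\wedge\Sigma^{-3}MSO_3$ and the theorem of Anderson, Brown, and Peterson \cite{ABP} on $\MSpin$. He works over the subalgebra $A(1)=\langle\Sq^1,\Sq^2\rangle$ of the Steenrod algebra $A$, and needs four further ingredients:
\begin{enumerate}
\item the decomposition of $H^*MSO_3$ into indecomposable $A(1)$-modules \cite{FH};
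\item explicit decompositions of two tensor products, of dimensions $15$ and $35$;
\item finite spectra realizing the three kinds of summand that result;
\item Stolz's splitting theorem for $\MSpin$-module spectra \cite{Stolz94}, which turns the algebraic decomposition into a topological one.
\end{enumerate}
Buchanan and McKean \cite{BM} instead carry out the whole Anderson--Brown--Peterson argument for $\MSpinh$. They construct a characteristic class for every partition, compute the Margolis homology of $H^*\MSpinh$, and finish with a filtration argument over $A$.

Our proof has the same starting point as that of Mills but uses none of (1)--(4). It rests on the observation that the $K$-theoretic summands of $\MSpinh$ are, up to suspension, those of $\MSpin$ with the bottom mod $2$ cohomology class killed. Multiplication in $\ko$ therefore pairs the two families. With these pairings, a class $u$ on the Thom space $\Sigma MSO_3$ and the powers of a class $v$ on $BSO_3$ give all of the $K$-theoretic splitting maps. Since the maps exist from the outset, there is no realization problem, and one short lemma gives the algebraic and topological decompositions together.

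The notation for the main result is that of \cite{Mills}. We write $I\subset A(1)$ for the augmentation ideal and put $K=A(1)/(A(1)\Sq^1+A(1)\Sq^2\Sq^1\Sq^2)$. The $(n-1)$-connected cover of $\ko$ is $\ko\langle n\rangle$, and $\ksp=\Sigma^{-4}\ko\langle4\rangle$. The fiber of the nontrivial map $\ko\to H\Z_2$ is $\kot$. Stolz's $A(1)$-module $\overline{H^*Y}$ is recalled in section \ref{subsec:mspin}. Finally, $p(n)$ is the number of partitions of $n\geq0$, and an integer coefficient denotes a number of copies.

\begin{theorem}[Mills, Buchanan--McKean]\label{thm:main}
There is an isomorphism of $A(1)$-modules
\[
\overline{H^*\MSpinh}\cong\bigoplus_{n\text{ even}}p(n)\,\Sigma^{4n}K\ \oplus\ \bigoplus_{n\text{ odd}}p(n)\,\Sigma^{4n-1}I\ \oplus\ (\text{free}),
\]
and there is a $2$-local equivalence
\[
\MSpinh\simeq\bigvee_{n\text{ even}}p(n)\,\Sigma^{4n}\ksp\ \vee\ \bigvee_{n\text{ odd}}p(n)\,\Sigma^{4n}\kot\ \vee\ G,
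\]
where $G$ is a wedge of suspensions of $H\Z_2$.
\end{theorem}

This is \cite[Theorem 1.1]{Mills}, with the multiplicities found in \cite{BM}.

Section \ref{sec:prelims} states the classical results that we use, none of which concerns $\Spin^h$ or $SO_3$. The proof occupies section \ref{sec:structure}. The last two sections are short complements: section \ref{sec:counting} counts the summands of $G$, and section \ref{sec:more} applies the method to the spin bordism of $BSO_3$.

\section*{Acknowledgments}

Several ideas below are borrowed. The plan of mapping out by $K$-theory classes, testing on Margolis homology, and adding Eilenberg--MacLane summands is that of \cite{ABP}. Products of a quaternionic Thom class with $KO$-Pontryagin classes, and their lifts to $\kot$, are the basis of \cite{BM}; our class $u$ is a form of the Thom class of \cite{FH,Hu}. Lemma \ref{lem:shear} is due to Freed and Hopkins. Lemma \ref{lem:LL} is a topological version of the fact, due to Adams and Priddy \cite{AP}, that the tensor square of the joker is stably a suspension of $\Z_2$. The algebra in Lemma \ref{lem:split} is standard; compare \cite{Margolis}. We prove all three lemmas. What we contribute is the reduction of the theorem to the pairings of Lemmas \ref{lem:LL} and \ref{lem:LF}.

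\section{Preliminaries}\label{sec:prelims}

All spectra are $2$-local, bounded below, and of finite type over $\Z_{(2)}$. Graded modules are bounded below and of finite type. Cohomology has coefficients in $\Z_2$ and is reduced for Thom spaces. The letter $G$ stands for a wedge of suspensions of $H\Z_2$, not always the same one.

\subsection{Margolis homology}\label{subsec:margolis}

The elements $Q_0=\Sq^1$ and $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$ of $A(1)$ are primitive and square to zero. So an $A(1)$-module $M$ has homology groups $H(M;Q_i)$ for $i=0,1$, with long exact sequences and a K\"unneth formula.

\begin{theorem}[Adams--Margolis \cite{AM}]\label{thm:AM}
An $A(1)$-module is free if and only if its $Q_0$- and $Q_1$-homologies vanish.
\end{theorem}

We need bases for two small modules, with subscripts indicating degrees. Let $J=A(1)/A(1)\Sq^3$ be the joker. Then $\Sigma^2J$ has basis
\[
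j_2,\qquad j_3=Q_0j_2,\qquad j_4=\Sq^2j_2,\qquad j_5=Q_1j_2,\qquad j_6=Q_0j_5=Q_1j_3,
\]
and $j_4$ spans both of its Margolis homologies. The module $\Sigma^4K$ has basis
\[
k_4,\qquad k_6=\Sq^2k_4,\qquad k_7=Q_0k_6=Q_1k_4,
\]
and $k_{4+2i}$ spans its $Q_i$-homology.

\subsection{Modules over $\ko$}\label{subsec:ko}

We work with $ko$-modules in the sense of \cite{EKMM}, so that fibers, connective covers, and smash products $X\wk Y$ are again $\ko$-modules. Let $\Hk X$ be the graded group of homotopy classes of $\ko$-module maps $X\to\Sigma^*H\Z_2$. This cohomology theory has the following standard properties; see \cite{BL} and \cite[\S\S1--2]{Baker}.
\begin{enumerate}
\item[(a)] $\Hk H\Z_2=A(1)$, so $\Hk X$ is an $A(1)$-module. Forgetting $\ko$-linearity gives an isomorphism $A\otimes_{A(1)}\Hk X\cong H^*X$.
\item[(b)] $\Hk(X\wk Y)\cong\Hk X\otimes\Hk Y$, and $\Hk(X\wedge W)\cong\Hk X\otimes H^*W$ for a spectrum $W$. In both cases $A(1)$ acts by the Cartan formula.
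\item[(c)] A $\ko$-module map inducing an isomorphism on $\Hk$ is an equivalence.
\end{enumerate}
Indeed, the first assertion holds because the dual of $A$ is free over $H_*\ko$ with quotient the dual of $A(1)$. The other isomorphisms follow by induction over cells, and (c) follows by considering the lowest homotopy group of the cofiber.

For $k\geq0$, put
\[
L_{2k}=\Sigma^{8k}\ko\simeq\ko\langle8k\rangle,\qquad L_{2k+1}=\Sigma^{8k}\ko\langle2\rangle\simeq\ko\langle8k+2\rangle.
\]
Stong \cite{Stong} showed that $H^*\ko\langle2\rangle=\Sigma^2A/A\Sq^3$, so by (a)
\[
\Hk L_{2k}=\Sigma^{8k}\Z_2,\qquad \Hk L_{2k+1}=\Sigma^{8k+2}J.
\]
These modules are cyclic. Let $d_n$ be the degree of the generator of $\Hk L_n$, and define $F_n$ to be the fiber of this generator $L_n\to\Sigma^{d_n}H\Z_2$. Then $F_n\to L_n$ is zero on $\Hk$, and we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\Sigma\Hk F_n\to\Sigma^{d_n}A(1)\to\Hk L_n\to0.
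\end{equation}
Since $\pi_3\ko=0$ and $A(1)\Sq^3\cong\Sigma^3K$, we obtain
\begin{equation}\label{eq:F}
\begin{aligned}
F_{2k}&=\Sigma^{8k}\kot,&\qquad \Hk F_{2k}&=\Sigma^{8k-1}I,\\
F_{2k+1}&=\Sigma^{8k+4}\ksp,& \Hk F_{2k+1}&=\Sigma^{8k+4}K.
\end{aligned}
\end{equation}

\subsection{The spectrum $\MSpin$}\label{subsec:mspin}

From now on $\alpha$ ranges over the partitions with no part equal to $1$, including the empty partition, and $|\alpha|$ is the sum of the parts.

\begin{theorem}[Anderson--Brown--Peterson \cite{ABP}]\label{thm:ABP}
$\MSpin\simeq\bigvee_\alpha L_{|\alpha|}\vee G$.
\end{theorem}

Stolz identifies $R=H_*\ko$ with a subalgebra of $H_*\MSpin$. For an $\MSpin$-module $Y$, the subspace $\overline{H^*Y}\subset H^*Y$ is defined as the dual of $\Z_2\otimes_RH_*Y$. It is an $A(1)$-submodule, and $A\otimes_{A(1)}\overline{H^*Y}\cong H^*Y$ \cite[Corollary 5.5]{Stolz92}. In this notation Theorem \ref{thm:ABP} takes the following well-known form (compare \cite[\S6]{Stolz92} and \cite[\S6]{DKS}). It is needed only for the algebraic half of Theorem \ref{thm:main}, and we include the translation for completeness.

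\begin{corollary}\label{cor:ABP}
$\overline{H^*\MSpin}\cong\bigoplus_\alpha\Hk L_{|\alpha|}\oplus(\text{free})$.
\end{corollary}

\begin{proof}
Call the two sides $N$ and $N'$, taking $\Hk G$ as the free part. The exact functor $A\otimes_{A(1)}-$ sends both to $H^*\MSpin$. For a module $M$, let $M_d$ be the submodule generated in degrees $\leq d$, and let $\gr_dM=M_d/M_{d-1}$. The functor commutes with $\gr_d$, and $\gr_dN$ is the $A(1)$-submodule of $A\otimes_{A(1)}\gr_dN$ generated in degree $d$. The same holds for $N'$, so $\gr_dN\cong\gr_dN'$.

It remains to split $0\to N_{d-1}\to N_d\to\gr_dN\to0$, given inductively that $N_{d-1}\cong N'_{d-1}$. Free summands at either end are projective and injective, so may be discarded. The other summands of $N'$ occupy the disjoint ranges of degrees $\{8k\}$ and $[8k+2,8k+6]$. Hence, if a nonzero quotient remains, the remaining submodule lies in degrees $<d$, and the part in degrees $\geq d$ is a complement to it.
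\end{proof}

\section{Structure Results on $\MSpinh$}\label{sec:structure}

Let $V$ be the universal $3$-plane bundle over $B=BSO_3$, and let $T=\Sigma MSO_3$ be the Thom space of $V\oplus\mathbb{R}$.

\begin{lemma}\label{lem:shear}
$\MSpinh\simeq\Sigma^{-4}\MSpin\wedge T$ as $\MSpin$-modules.
\end{lemma}

\begin{proof}
The diagonal $SO_3=\Sp(1)/\Z_2\to\Sp(1)\times_{\Z_2}\Sp(1)=\Spin^h(3)$ gives $V$ a spin$^h$ structure. Adding spin bundles to $V$ defines a map $B\Spin\times B\to B\Spin^h$. Its source and target both fiber over $BSO\times B$ with fiber $B\Z_2$. The map is an equivalence on fibers and covers the self-equivalence $(\xi,V)\mapsto(\xi+V-3,V)$ of the base, so it is an equivalence. On Thom spectra it induces the $\MSpin$-linear extension of $\Sigma^{-3}MSO_3\to\MSpinh$.
\end{proof}

In view of Theorem \ref{thm:ABP}, our task is to split the $\ko$-modules $L_m\wedge T$. Call a map $f$ of $\ko$-modules a \emph{Margolis equivalence} if $\Hk(f)$ is an isomorphism on $Q_0$- and $Q_1$-homology. Such maps are closed under composition and, by the K\"unneth formula, under $\wk$. Let $\theta$ be the top class of $A(1)$, which has degree $6$.

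\begin{lemma}\label{lem:split}
If $f\colon X\to Y$ is a Margolis equivalence and $\theta$ annihilates $\Hk Y$, then $X\simeq Y\vee G$ as $\ko$-modules.
\end{lemma}

\begin{proof}
Choose homogeneous elements of $\Hk X$ that project to a basis of $\Hk X/(\operatorname{im}f^*+I\cdot\Hk X)$. They define a $\ko$-module map $g\colon X\to G$, and
\[
(f,g)^*\colon\Hk Y\oplus\Hk G\to\Hk X
\]
is onto by induction on degree. It is an isomorphism on Margolis homology because $\Hk G$ is free. Its kernel is therefore free, by Theorem \ref{thm:AM}. By the choice of $g$, the kernel lies in $\Hk Y\oplus I\cdot\Hk G$, which $\theta$ annihilates. So the kernel is zero, and $(f,g)$ is an equivalence.
\end{proof}

Next we construct the two pairings.

\begin{lemma}\label{lem:LL}
For $m,n\geq0$ there is a Margolis equivalence $L_m\wk L_n\to L_{m+n}$.
\end{lemma}

\begin{proof}
If $m$ or $n$ is even, the two sides are equivalent. The other cases are suspensions of the case $m=n=1$. The lowest homotopy group of $L_1\wk L_1$ is $\pi_4=\Z_2$, which has no nonzero map to $\pi_4\ko=\Z_{(2)}$. Hence the multiplication $L_1\wk L_1\to\ko$ lifts to a $\ko$-module map
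\[
\mu\colon L_1\wk L_1\to\ko\langle5\rangle=\ko\langle8\rangle=L_2.
\]
Let $z\in\Sigma^2J\otimes\Sigma^2J$ be the image of the generator of $\Hk L_2=\Sigma^8\Z_2$, and let $c$ be the coefficient of $j_4\otimes j_4$ in $z$. For each $i$, the element $z$ is a $Q_i$-cycle, the $Q_i$-homology of $\Sigma^2J\otimes\Sigma^2J$ is one-dimensional, and no $Q_i$-boundary involves $j_4\otimes j_4$. So it suffices to show that $c=1$.

Let $x$ generate $H^2(\CP^\infty;\Z)$, and let $\lambda\colon\CP^\infty\to BSO=\Omega^\infty L_1$ be the reduced class of the tautological oriented plane bundle. Then $\lambda^*$ sends $j_2$ to $x$, hence $j_4$ to $x^2$ and $j_3,j_5,j_6$ to zero. Thus the lift $\mu(\lambda,\lambda)$ of $\lambda^2\in KO^0(\CP^\infty)$ pulls the mod $2$ fundamental class of $\ko\langle8\rangle$ back to $cx^4$. On the other hand, complexification is an isomorphism on $\pi_8$, so the integral fundamental class of $\ko\langle8\rangle$ is rationally the degree $8$ part of the Chern character. Since
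\[
\operatorname{ch}(\lambda^2\otimes\mathbb{C})=(e^x+e^{-x}-2)^2=x^4+\cdots,
\]
we get $c=1$.
\end{proof}

\begin{lemma}\label{lem:LF}
For $m,n\geq0$ there is a Margolis equivalence $L_m\wk F_n\to F_{m+n}$.
\end{lemma}

\begin{proof}
The composite $L_m\wk F_n\to L_m\wk L_n\to L_{m+n}$ is zero on $\Hk$, because its first map is. It therefore lifts to $F_{m+n}$. Extend the resulting square to a map of cofiber sequences. By \eqref{eq:ses}, this gives a map of short exact sequences
\[
\begin{tikzcd}[column sep=small]
\Sigma\Hk F_{m+n}\arrow[hook]{r}\arrow{d}&\Sigma^{d_{m+n}}A(1)\arrow[two heads]{r}\arrow{d}&\Hk L_{m+n}\arrow{d}\\
\Hk L_m\otimes\Sigma\Hk F_n\arrow[hook]{r}&\Hk L_m\otimes\Sigma^{d_n}A(1)\arrow[two heads]{r}&\Hk L_m\otimes\Hk L_n.
\end{tikzcd}
\]
The middle terms have no Margolis homology, and the right vertical map is an isomorphism on Margolis homology by Lemma \ref{lem:LL}. Hence so is the left one.
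\end{proof}

\begin{proposition}\label{prop:LT}
For every $m\geq0$ there is an equivalence of $\ko$-modules
\[
L_m\wedge T\simeq\bigvee_{n\geq0}F_{m+n+1}\vee G.
\]
\end{proposition}

\begin{proof}
We have $H^*T=\Z_2[w_2,w_3]\,U$, where $U$ is the Thom class. From $\Sq^iU=w_iU$ and the Wu formula, $Q_0$ sends $w_2,w_3,U$ to $w_3,0,0$, while $Q_1$ multiplies each of them by $w_3$. Therefore
\[
Q_0(w_2^aw_3^bU)=a\,w_2^{a-1}w_3^{b+1}U,\qquad Q_1(w_2^aw_3^bU)=(a+b+1)\,w_2^aw_3^{b+1}U.
\]
In each case the cycles are spanned by monomials, and the boundaries by those monomial cycles with $b>0$. So
\begin{equation}\label{eq:basis}
H(H^*T;Q_i)\text{ has basis }\{w_2^{2n+i}U\}_{n\geq0}\qquad(i=0,1).
\end{equation}

We now realize this basis by two $K$-theory classes. First, the virtual bundle $V-3$ is a map $B\to BSO$, that is, a stable map
\[
v\colon B_+\to L_1,\qquad\text{with}\quad v^*j_2=w_2,\quad v^*j_4=w_2^2.
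\]
Second, $SO_3$ is the automorphism group of the quaternions, so $V\oplus\mathbb{R}$ is a bundle of quaternion algebras. Pull this bundle back to its own total space, and at the point $q$ act on the fiber by left multiplication by $q$. This endomorphism is invertible off the zero section, so it defines a class in $\widetilde{KO}{}^0(T)$. On the bottom cell $S^4$ this is the reduced class of the Hopf bundle, which generates $\pi_4KO$. As $T$ is $3$-connected, the class lifts to a stable map
\[
u\colon T\to\ko\langle4\rangle=F_1,\qquad\text{with}\quad u^*k_4=U,\quad u^*k_6=w_2U.
\]

Use the Thom diagonal $T\to(B_+)^{\wedge n}\wedge T$ to form the product $v^nu$, and let $f_n$ be the $\ko$-module map
\[
L_m\wedge T\xrightarrow{\ 1\wedge v^nu\ }L_m\wk\underbrace{L_1\wk\cdots\wk L_1}_{n}\wk F_1\longrightarrow F_{m+n+1}.
\]
Here the second arrow is the Margolis equivalence obtained by iterating Lemma \ref{lem:LF}. Let $y$ span $H(\Hk L_m;Q_i)$. The $Q_i$-homology of the middle term is spanned by $y\otimes j_4^{\otimes n}\otimes k_{4+2i}$, and the first arrow pulls this class back to $y\otimes w_2^{2n+i}U$. By \eqref{eq:basis}, these images, for $n\geq0$, form a basis of $H(\Hk L_m\otimes H^*T;Q_i)$. Thus
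\[
(f_n)_{n\geq0}\colon L_m\wedge T\to\prod_{n\geq0}F_{m+n+1}\simeq\bigvee_{n\geq0}F_{m+n+1}
\]
is a Margolis equivalence; the product is a wedge because the connectivities tend to infinity. For degree reasons $\theta$ annihilates $I$ and $K$, so Lemma \ref{lem:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spectrum $H\Z_2\wedge T$ is a wedge of suspensions of $H\Z_2$. So Lemma \ref{lem:shear}, Theorem \ref{thm:ABP}, and Proposition \ref{prop:LT} give
\[
\Sigma^4\MSpinh\simeq\bigvee_\alpha(L_{|\alpha|}\wedge T)\vee G\simeq\bigvee_\alpha\bigvee_{r\geq0}F_{|\alpha|+r+1}\vee G.
\]
Next, $R$ acts on $H_*\MSpin\otimes H_*T$ through the first factor, so Lemma \ref{lem:shear} identifies $\Sigma^4\overline{H^*\MSpinh}$ with $\overline{H^*\MSpin}\otimes H^*T$. The module $A(1)\otimes H^*T$ is free. Hence Corollary \ref{cor:ABP} and Proposition \ref{prop:LT} give
\[
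\Sigma^4\overline{H^*\MSpinh}\cong\bigoplus_\alpha\Hk(L_{|\alpha|}\wedge T)\oplus(\text{free})\cong\bigoplus_\alpha\bigoplus_{r\geq0}\Hk F_{|\alpha|+r+1}\oplus(\text{free}).
\]
Adjoining $r$ ones to $\alpha$ is a bijection from the pairs $(\alpha,r)$ to all partitions. So $F_{n+1}$ occurs $p(n)$ times in each formula, and \eqref{eq:F} completes the proof.
\end{proof}

\section{A Counting Formula}\label{sec:counting}

The Poincar\'e series of $H^*\MSpin$ is the product of $(1-t^d)^{-1}$ over the $d\geq4$ not of the form $2^r+1$. That of $H^*\ko$ is the product over $d=4$, $d=6$, and $d=2^r-1\geq7$. Dividing, and then multiplying by the series of $H^*B$, we find that $\overline{H^*\MSpinh}$ has Poincar\'e series
\[
P(t)=\frac{1}{(1-t^2)(1-t^3)}\prod_{\substack{d\geq8\\ d\neq2^r\pm1}}\frac{1}{1-t^d}.
\]
Let $E(t)$ and $O(t)$ be the sums of $p(n)t^{4n}$ over even and odd $n$, respectively. By Theorem \ref{thm:main} and property (a), the free summands of $\overline{H^*\MSpinh}$ and the Eilenberg--MacLane summands of $\MSpinh$ are both counted by
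\[
\frac{P(t)-(1+t^2+t^3)E(t)-(1+t+2t^2+t^3+t^4+t^5)O(t)}{(1+t)(1+t^2)(1+t^3)}.
\]
This series begins $t^9+t^{10}+t^{14}+2t^{15}$, in agreement with the table in \cite[\S4]{Mills}.

\section{Further Results}\label{sec:more}

Leaving out the class $u$ gives the untwisted analogue of Theorem \ref{thm:main}.

\begin{proposition}
There is a $2$-local equivalence $\MSpin\wedge B_+\simeq\bigvee_{n\geq0}p(n)\,L_n\vee G$.
\end{proposition}

\begin{proof}
In $H^*B$ we have $Q_0(w_2^aw_3^b)=a\,w_2^{a-1}w_3^{b+1}$ and $Q_1(w_2^aw_3^b)=(a+b)\,w_2^aw_3^{b+1}$, so both Margolis homologies have basis $\{w_2^{2n}\}_{n\geq0}$. By Lemma \ref{lem:LL}, the powers $v^n$ then define a Margolis equivalence $L_m\wedge B_+\to\bigvee_{n\geq0}L_{m+n}$. Since $\theta$ annihilates $\Z_2$ and $J$, Lemma \ref{lem:split} applies. Now sum over the summands of Theorem \ref{thm:ABP} as before.
\end{proof}

Thus, apart from Eilenberg--MacLane summands, passing from the spin bordism of $BSO_3$ to spin$^h$ bordism replaces each $L_n$ by $\Sigma^{-4}F_{n+1}$.

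\end{document}
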